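# Frequency shift and gain of a superconducting cavity with swept two-level systems beyond the logarithmic approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-level systems (TLSs) swept by a bias field through resonance with a microwave pump shift the frequency of a superconducting cavity. The shift has been known only with logarithmic accuracy and has been interpreted as a signature of TLS population inversion. We calculate it with an error that vanishes as a power of the dimensionless sweep rate, for any Landau-Zener parameter and any amount of relaxation between the two resonance crossings. At weak pumping the result differs qualitatively from the logarithmic one. A fast sweep gives a *blue* shift, while a slow sweep gives a red shift without any inversion. We also express the absorption spectrum of a weak probe through a Coulomb wave function, which gives the threshold of single-tone lasing. Near the Rabi sideband the gain exceeds that of fully inverted, undriven TLSs.

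## I. Introduction

Tunneling two-level systems (TLSs) are a leading source of loss in superconducting qubits and resonators [1,2]. They are usually described by the standard tunneling model [3]. A time-varying bias carries them through resonance with a microwave field, so that their populations are set by Landau-Zener transitions. This has been used to control the loss [4–6] and to build a two-tone TLS laser [7], and the accompanying frequency shifts have been reported [8]. Pump-probe shifts of TLSs that are not swept were studied in Refs. [9,10].

The closest work is that of Burin, Schechter, Tennant, Ray and Rosen [11]. They noticed that a TLS crosses the resonance twice in one sweep and can remain inverted in between. In the notation defined below, their result is

$$
\frac{\delta\omega}{\omega}\approx-\chi\int_0^1c^2dc\int_0^1dx\,q^2R\,\ln\frac{\omega_0}{\Omega_{R0}+\sqrt{v_0}} .\tag{1}
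$$

Here $q$ is the transition probability at one crossing and $R$ is the probability of not relaxing between the crossings. To our knowledge this remains the most complete theory of the effect.

Equation (1) always predicts a red shift. However, its logarithm is only about 4 for typical parameters and its cutoffs are estimates. It also omits all terms linear in $q$, which matter most at weak pumping. The response in the lasing regime was left open in Ref. [11].

Here we solve the Bloch equations of the same model and obtain three results.

1. The complete shift, Eqs. (12) and (18), whose logarithmic part is Eq. (1).
2. The weak-pump coefficient, Eqs. (16) and (19), whose sign for fast sweeps is opposite to that of Eq. (1).
3. The probe loss and gain spectrum, Eq. (26).

The model is defined in Sec. II. Section III treats the shift without relaxation. Relaxation, lasing and nonuniform fields are considered in Sec. IV, and Sec. V concludes. The errors of the asymptotic matching are estimated in the Appendix.

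## II. Model and definition of the frequency shift

### A. Parameters of a single TLS

A TLS has asymmetry $\Delta$, tunneling amplitude $\Delta_0$ and energy $E=\sqrt{\Delta^2+\Delta_0^2}$. The distribution is $P_0\,d\Delta\,d\Delta_0/\Delta_0$ with $-\infty<\Delta<\infty$. Dipole moments have magnitude $p_0$ and random directions. As in Ref. [11], TLSs do not interact, thermal excitation is neglected, and $T_2=2T_1$. The relaxation rate is $\gamma=E\Delta_0^2/[(\hbar\omega_0)^3T_{10}]$, where $\omega_0$ is the pump frequency.

### B. Coupling to the bias and the pump

The bias and pump fields are parallel. Set $v_0=2p_0\dot F_{DC}/\hbar$ and $\Omega_{R0}=p_0F_{AC}/\hbar$. Let $c=|\cos\theta|$, where $\theta$ is the angle between the dipole and the fields. We use the dimensionless parameters

$$
u=\frac{cv_0}{\omega_0^2},\qquad \Omega_0=\frac{c\,\Omega_{R0}}{\omega_0},\qquad
\xi=\frac{\pi\Omega_0^2}{2u}=c\,\xi_0,\qquad \eta=\frac{\omega_0}{cv_0T_{10}}=\frac{\eta_0}{c}.\tag{2}
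$$

In units $\hbar=\omega_0=1$ one has $\Delta=ut$, detuning $\varepsilon=E-1$, Rabi frequency $\Omega=\Omega_0\Delta_0/E$, and $\gamma=\eta uE\Delta_0^2$.

The rotating-frame Hamiltonian is $H=(\varepsilon\sigma_z+\Omega\sigma_x)/2$. The population difference $n=-\langle\sigma_z\rangle$ and the coherence $r=-2\langle\sigma_-\rangle$ obey

$$
\dot r=-(i\varepsilon+\gamma/2)r+i\Omega n,\qquad \dot n=-\Omega\,{\rm Im}\,r+\gamma(1-n),\tag{3}
$$

with $n=1$ and $r=0$ at $t=-\infty$. Since $\Delta$ is uniformly distributed, the ensemble average is an integral along the trajectory. The pump-induced shift, defined through the susceptibility at the pump frequency, is

$$
\frac{\delta\omega}{\omega}=-\chi\int_0^1c^2\,\Phi\,dc,\qquad
\Phi=\frac14\int\Delta_0d\Delta_0\int\frac{d\Delta}{E^2}\left[\frac{{\rm Re}\,r}{\Omega}+\frac{n}{E+1}\right]_{\rm nl}.\tag{4}
$$

The subscript means that the value at $\Omega_0\to0$ is subtracted. The second term is the counter-rotating response, and positive $\Phi$ means a red shift. The prefactor is $\chi=8\pi P_0p_0^2/\epsilon_r$, where $\epsilon_r$ is the dielectric constant. It is related to the unsaturated loss tangent by $\tan\delta_0=\pi\chi/3$.

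Our small parameter is $u$. The example of Ref. [11] has $v_0=10^{17}\,{\rm s}^{-2}$, $\omega_0/2\pi=5$ GHz and $T_{10}=3\,\mu$s, so that $u\lesssim10^{-4}$ and $\eta_0\approx0.1$. Equation (3) omits two-photon transitions, whose probability is of order $\xi^2u$. It also omits bias-induced transitions at $\Delta_0\lesssim\sqrt u$, whose weight is of order $u|\ln u|$.

It is convenient to introduce

$$
w=\Delta/E,\qquad x=\sqrt{1-\Delta_0^2}.\tag{5}
$$

Then $\Delta_0d\Delta_0\,d\Delta/E^2=dE\,dw$. A TLS with $\Delta_0<1$ crosses the resonance at $w=\mp x$, with rate $k=|\dot\varepsilon|=ux$. Each crossing is characterized by

$$
\mu=\frac{\Omega^2}{4k}=\frac{\xi(1-x^2)}{2\pi x},\qquad P=e^{-2\pi\mu},\qquad q=1-P.\tag{6}
$$

## III. Frequency shift

### A. One resonance crossing

Consider $\varepsilon=kt$ with constant $\Omega$ and no damping. A TLS starts in the ground state $|g\rangle$ at $t=-t_-$. For large $\sqrt k\,t_\pm$, its amplitudes in $|g\rangle$ and $|e\rangle$ at $t=t_+$ are [12]

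$$
\begin{aligned}
a&=\sqrt P\,\exp i\left[\tfrac k4(t_+^2-t_-^2)+\mu\ln(t_+/t_-)\right],\\
b&=\sqrt q\,\exp i\left[-\tfrac k4(t_+^2+t_-^2)-\mu\ln(kt_+t_-)+\arg\Gamma(1+i\mu)-\tfrac\pi4\right].
\end{aligned}\tag{7}
$$

The evolution operator satisfies $iU^\dagger\partial_\Omega U=\frac12\int\sigma_x(t)\,dt$, an identity of the Wigner-Smith type [13]. Its ground-state element reads

$$
\int{\rm Re}\,r\,dt=2|a|^2\partial_\Omega\arg a+2|b|^2\partial_\Omega\arg b.\tag{8}
$$

Insert Eq. (7), with $\partial_\Omega\mu=\Omega/2k$ and $\varepsilon_\pm=kt_\pm$. This gives

$$
\int_{-\varepsilon_-}^{\varepsilon_+}\frac{{\rm Re}\,r}{\Omega}\,d\varepsilon=(1-2q)\ln\frac{\varepsilon_+}{\ell}-\ln\frac{\varepsilon_-}{\ell},\qquad
\ell=\sqrt k\,\exp\!\left[\tfrac12{\rm Re}\,\psi(1+i\mu)\right],\tag{9}
$$

where $\psi$ is the digamma function.

The right-hand side equals $\int n\,d\varepsilon/\varepsilon$ over $|\varepsilon|>\ell$, with $n$ jumping from $1$ to $1-2q$. Thus all coherent dynamics at the crossing is absorbed into the cutoff $\ell$, which tends to $\Omega/2$ in the adiabatic limit.

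The same rule holds for any incoming population, because $\sigma_x$ is traceless. It also holds for a downward crossing, by the symmetry $\varepsilon\to-\varepsilon$, $r\to-r^*$ of Eq. (3).

### B. Two crossings

Away from the crossings, ${\rm Re}\,r/\Omega$ can be replaced by $n/\varepsilon$ under the integral. Interference between the crossings averages out in the integral over $x$. Both statements are justified in the Appendix.

Let $N=(1-n)/2$ be the excitation probability. At fixed $\Delta_0$ one has $d\Delta/[E(E^2-1)]=dw/(w^2-x^2)$. Equation (4) therefore becomes

$$
\Phi=\int_0^1x\,dx\int_{|w\mp x|>h}\frac{N(w)\,dw}{x^2-w^2},\qquad h=\frac{(1-x^2)\ell}{x},\tag{10}
$$

where $-1<w<1$ and the excluded intervals correspond to $|\varepsilon|<\ell$. For small $h$,

$$
\int_{-x+h}^{x-h}\frac{x\,dw}{x^2-w^2}=\Lambda,\qquad
\int_{x+h}^{1}\frac{x\,dw}{x^2-w^2}={\rm artanh}\,x-\frac\Lambda2,\qquad
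\Lambda=\ln\frac{2x^2}{(1-x^2)\ell}.\tag{11}
$$

Without relaxation, $N=q$ between the crossings and $N=2q(1-q)$ after them. Hence

$$
\boxed{\;\Phi=\int_0^1dx\left[q^2\Lambda+2q(1-q)\,{\rm artanh}\,x\right].\;}\tag{12}
$$

At fixed $\xi$ the error vanishes as a power of $u$. The error of Eq. (1) remains of order $\chi$.

### C. Adiabatic regime

For $\xi\gg1$ we put $q=1$ and $\ell=\Omega_0\sqrt{1-x^2}/2$ in Eq. (12). Using $\int_0^1\ln(1-x^2)dx=2\ln2-2$, we get $\Phi=\ln(e/2\Omega_0)$, so

$$
\frac{\delta\omega}{\omega}=-\frac\chi3\left[\ln\frac{\hbar\omega_0}{2p_0F_{AC}}+\frac43\right].\tag{13}
$$

The slope of the shift against $\ln F_{AC}$ gives $\chi$. Since the constant is now known, the intercept gives $p_0$.

This result can be checked without Eq. (9). A TLS that follows its dressed state has $({\rm Re}\,r,n)=(\Omega,\varepsilon)/\sqrt{\varepsilon^2+\Omega^2}$, with $\Omega=\Omega_0\sqrt{1-w^2}$. Integrating over $E$ at fixed $w$, the two terms of Eq. (4) give $2\ln(2/\Omega)$ and $-2\ln2$. Then $\Phi=\int_0^1\ln(1/\Omega)\,dw=\ln(e/2\Omega_0)$, as above.

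### D. Weak pump

The two crossings merge when $x\lesssim u^{1/3}$. This region is negligible at fixed $\xi$, but it contributes to the term linear in $\xi$. We separate it by choosing $x_0$ with $u^{1/3}\ll x_0\ll u^{1/5}$.

For $x>x_0$, Eq. (12) with $q=\xi(1-x^2)/x$ gives

$$
\Phi_{x>x_0}=2\xi\int_0^1\frac{1-x^2}{x}\,{\rm artanh}\,x\,dx=\xi\left(\frac{\pi^2}{4}-1\right).\tag{14}
$$

In the strip $|z|<x_0^2$, where $z=\Delta_0^2-1$, the problem reduces to the parabolic model [14], with $\varepsilon=(z+u^2t^2)/2$ and $\Omega=\Omega_0$. The Hamiltonian is real and even in time, so $U$ over a symmetric interval is a symmetric SU(2) matrix. Therefore $b$ is purely imaginary and drops out of Eq. (8).

Remove the free phase from $a$ and expand $\ln a=L_1+L_2+\dots$, with $L_j\propto\Omega^{2j}$. Equation (8) becomes

$$
\Omega\int{\rm Re}\,r\,dt=4\,{\rm Im}\,L_1+4\,{\rm Im}\,(2L_2+L_1^2)+O(\Omega^6).
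$$

In the Dyson series for $a$, each stay in the excited state contributes $\exp(-i\int_{t'}^t\varepsilon\,dt'')$ with $t>t'$. The $L_j$ are thus analytic for ${\rm Im}\,z<0$, as in Zakharov-Shabat scattering [15]. We move the $z$ integral to the lower semicircle $|z|=x_0^2$. There $\varepsilon$ has no real zeros, and ordinary level-shift perturbation theory gives

$$
L_1\simeq\frac{i\Omega^2}{4}\int\frac{dt}{\varepsilon}=\frac{i\xi}{\sqrt z},\qquad
L_2\simeq-\frac{i\Omega^4}{16}\int\frac{dt}{\varepsilon^3}=O\!\left(\xi^2u|z|^{-5/2}\right).
$$

Near the negative axis there are also oscillating interference terms. They decay exponentially within an angle of order $u/x_0^3$ and do not contribute. Only $L_1^2=-\xi^2/z$ survives, and its integral over the semicircle is $-i\pi\xi^2$. With $\Delta_0d\Delta_0=dz/2$,

$$
\Phi_{\rm strip}=\frac{u}{2\Omega^2}\,{\rm Im}\int(2L_2+L_1^2)\,dz=-\frac{\pi^2}{4}\,\xi.\tag{15}
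$$

Adding Eqs. (14) and (15) gives $\Phi=-\xi$, or

$$
\boxed{\;\frac{\delta\omega}{\omega}=+\frac{\chi\,\xi_0}{4}=\frac{\pi\chi\,\Omega_{R0}^2}{8v_0}.\;}\tag{16}
$$

The shift is blue and contains no logarithm. Reference [11] predicts a logarithmically enhanced red shift in this limit.

The only parameter of the parabolic model averaged over $z$ is $\xi/u^{1/3}$, so Eq. (16) holds for $\xi\ll u^{1/3}$. For $u^{1/3}\ll\xi\ll1$, Eq. (12) is dominated by $x\sim\xi$. Since $\int_0^\infty(1-e^{-\xi/x})^2dx=2\xi\ln2$, it gives the red shift $\Phi\simeq\xi\ln2\,\ln(\xi^3/u)$.

The sign therefore changes at $\Omega_{R0}\sim(v_0^2/\omega_0)^{1/3}$. This scale is $7\times10^7\,{\rm s}^{-1}$ in the example of Sec. II B.

## IV. Discussion of relaxation, lasing and nonuniform fields

### A. Frequency shift with TLS relaxation

At fixed $\eta$, relaxation is negligible within a crossing but not along the whole trajectory. An excitation survives from $w'$ to $w$ with probability $e^{K(w')-K(w)}$, where

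$$
K(w)=\eta(1-x^2)^2j(w),\qquad
j(w)=\int_0^w\frac{dw'}{(1-w'^2)^2}=\frac12\left[\frac{w}{1-w^2}+{\rm artanh}\,w\right].\tag{17}
$$

In particular $R=e^{-2K(x)}$, in agreement with Ref. [11]. Between the crossings, $N=q\sqrt R\,e^{-K(w)}$. After the second crossing,

$$
N=N_2\,e^{K(x)-K(w)},\qquad N_2=qR(1-q)+(1-qR)q=q(1+R-2qR).
$$

We insert these into Eq. (10), subtract the edge values of $N$, and use Eq. (11). The coefficient of $\Lambda$ is $[q(1+R)-N_2]/2=q^2R$. We obtain the general result

$$
\boxed{\;\Phi=\int_0^1dx\left[q^2R\,\Lambda+qA+q(1+R-2qR)B\right],\;}\tag{18}
$$

$$
A=2x\sqrt R\int_0^x\frac{\cosh K(w)-\cosh K(x)}{x^2-w^2}\,dw,\qquad
B={\rm artanh}\,x+x\int_x^1\frac{1-e^{K(x)-K(w)}}{w^2-x^2}\,dw .
$$

Both integrals are nonsingular. The part of Eq. (18) proportional to $\ln u$ reproduces Eq. (1). The terms with $A$ and $B$ are linear in $q$ and are not suppressed by the full factor $R$, because decaying excitations still shift the cavity.

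**Weak pump.** To first order in $\xi$, the crossings at $w'=\pm x$ excite the TLS independently. Equation (10) then gives

$$
\frac{\Phi_{x>x_0}}{\xi}=\int_{|w'|>x_0}dw'\int_{w'}^1dw\,\frac{(1-w'^2)\,e^{-\eta(1-w'^2)^2[j(w)-j(w')]}}{w'^2-w^2},
$$

with the same excluded intervals.

We map the integration domain onto the triangle $|w_1|<w_2<1$. Put $(w_1,w_2)=(w',w)$ when $w>|w'|$, and $(w_1,w_2)=(-w,-w')$ when $w'<-|w|$. Define

$$
J=j(w_2)-j(w_1),\qquad f(y)=y\,e^{-\eta Jy^2}.
$$

The first part contributes $-f(1-w_1^2)/(w_2^2-w_1^2)$ for $|w_1|>x_0$. The second contributes $f(1-w_2^2)/(w_2^2-w_1^2)$ for $w_2>x_0$.

Where both are present their sum is bounded, and the excluded intervals can be ignored. As $x_0\to0$, the unpaired region $|w_1|<x_0<w_2$ gives

$$
\int_{-1}^1dw_1\int_1^\infty\frac{dw_2}{w_2^2-w_1^2}=\frac{\pi^2}{4}.
$$

This cancels Eq. (15), which is unaffected by relaxation when $\eta x_0\ll1$. Consequently $\Phi=\xi\varphi(\eta)$, with

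$$
\boxed{\;\varphi(\eta)=\int_0^1dw_2\int_{-w_2}^{w_2}dw_1\,\frac{f(1-w_2^2)-f(1-w_1^2)}{w_2^2-w_1^2}.\;}\tag{19}
$$

The triangle has unit area, so Eq. (19) can also be written as

$$
\varphi=-\left\langle(1-2\eta Jy^2)\,e^{-\eta Jy^2}\right\rangle.\tag{20}
$$

The average is uniform over the triangle and over $1-w_2^2<y<1-w_1^2$. Thus $\varphi$ is continuous and $\varphi\ge\varphi(0)=-1$.

**Fast sweeps.** For $s\ge0$ one has $1-e^{-s}\le0.64\sqrt s$ and $2se^{-s}\le0.86\sqrt s$. Hence $\varphi\le-1+1.5\sqrt\eta\,\langle y\sqrt J\rangle$.

The mean of $y$ is even in $w_1$, while $j(w_1)$ is odd, and $j(w)\le w/(1-w^2)$ for $w\ge0$. Concavity of the square root then gives

$$
\langle y\sqrt J\rangle\le\int_0^1\left(2w-\tfrac43w^3\right)\sqrt{\frac{w}{1-w^2}}\,dw=\frac{11\sqrt\pi\,\Gamma(5/4)}{21\,\Gamma(7/4)}<0.92 .
$$

So $\varphi\le-1+1.4\sqrt\eta$. After the angular average,

$$
\frac{\delta\omega}{\omega}\ge\chi\xi_0\left(\tfrac14-0.4\sqrt{\eta_0}\right).\tag{21}
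$$

The weak-pump shift is blue at least for $\eta_0<0.39$. This includes the example of Ref. [11].

**Slow sweeps.** For $\eta\gg1$, Eq. (20) is dominated by $s=w_2-w_1\sim1/\eta$, where $Jy^2\simeq s$. Then $\varphi\simeq-\int_0^\infty(1-2\eta s)e^{-\eta s}ds=1/\eta$, and

$$
\frac{\delta\omega}{\omega}\simeq-\frac{\pi\chi}{10}\,\frac{\Omega_{R0}^2T_{10}}{\omega_0}.\tag{22}
$$

This red shift is linear in pump power, whereas Ref. [11] finds a quadratic dependence. It occurs for arbitrarily small excitation, so a red shift alone does not demonstrate inversion. Equations (21) and (22) also show that the weak-pump shift changes sign as a function of $\eta_0$ alone. The sweep rate at which it vanishes measures $T_{10}$ once $p_0$ is known.

Equation (22) does not contain the sweep rate, which allows an independent check. Without a sweep, Eq. (3) gives to lowest order a Lorentzian hole in $n$. Its half-width is $\gamma/2$ and its area is $\pi\Omega^2/\gamma=2\xi/(\eta E^3)$.

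The average of $\varepsilon^2/(\varepsilon^2+\gamma^2/4)$ over this Lorentzian is $1/2$ for any width. At fixed $w$, the resonant term of Eq. (4) therefore gives $-\frac12\partial_E[2\xi/(\eta E^3)]=3\xi/\eta$. The counter-rotating term gives $-\xi/\eta$. Hence $\Phi=\xi/\eta$, as found above. This agreement requires the contribution (15), without which $\varphi$ would tend to $\pi^2/4$.

### B. Lasing

We now add a weak probe at frequency $\omega_0+\nu$ and return to one crossing, $\varepsilon=kt$. By the Kubo formula, the probe absorption relative to that of an undriven ground-state TLS is

$$
\mathcal A(\nu)=\langle[X,X^\dagger]\rangle,\qquad X=\sqrt{k/2\pi}\int e^{i\nu t}\sigma_-(t)\,dt .
$$

Fourier transforms of this kind appear in the theory of dissipative Landau-Zener transitions [16]. We evaluate them directly from the equations of motion.

Let $r_1$, $r_2$ and $m$ be the matrix elements of $\sigma_-(t)$, $\sigma_+(t)$ and $\sigma_z(t)/2$ between the incoming states $\langle g|$ and $|e\rangle$. They satisfy

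$$
\dot r_1=-iktr_1+i\Omega m,\qquad \dot r_2=iktr_2-i\Omega m,\qquad \dot m=\tfrac i2\Omega(r_1-r_2).
$$

Denote their Fourier transforms, normalized as $X$, by hats. For an incoming ground state, $\mathcal A=|\hat r_1(\nu)|^2-|\hat r_2(-\nu)|^2$.

The combinations $D=\hat r_1-\hat r_2$ and $\Sigma=\hat r_1+\hat r_2$ obey

$$
k\,\partial_\nu D=i\nu\Sigma,\qquad k\,\partial_\nu\Sigma=i(\nu-\Omega^2/\nu)D\quad(\nu\ne0).
$$

With $\rho=\nu^2/2k$, and primes denoting $\partial_\rho$, these become

$$
D''+\left(1-\frac{2\mu}{\rho}\right)D=0,\qquad \hat r_1=\frac{D-iD'}{2},\qquad \hat r_2=-\frac{D+iD'}{2}.\tag{23}
$$

This is the s-wave Coulomb equation. Its regular and irregular solutions $F$ and $G$ satisfy $F'G-FG'=1$, $F(0)=0$ and $G(0)\neq0$. The combinations $H^\pm=G\pm iF$ are unit-amplitude waves $\propto e^{\pm i(\rho-\mu\ln2\rho)}$ at large $\rho$ [17].

On each half-line of $\nu$, write $D=\alpha H^++\beta H^-$. At large $|\nu|$ one has $|\hat r_1|\to|\alpha|$ and $|\hat r_2|\to|\beta|$. By stationary phase, $\hat r_1$ samples the time $\nu/k$ and $\hat r_2$ samples $-\nu/k$.

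The pair $(|r_1|,|r_2|)$ equals $(1,0)$ before the crossing and $(P,q)$ after it. Therefore $(|\alpha|,|\beta|)=(P,0)$ for $\nu>0$, and $(1,q)$ for $\nu<0$.

The function $D$ is continuous at $\nu=0$, because $\Sigma$ is at most logarithmically singular. So $\alpha+\beta$ is the same on both sides. Since $P=1-q$, this fixes all relative phases:

$$
D=PG+iPF\quad(\nu>0),\qquad D=PG+i(1+q)F\quad(\nu<0).\tag{24}
$$

For $D=PG+i\lambda F$ with real $\lambda$, the Wronskian gives

$$
4|\hat r_{1,2}|^2=P^2(G^2+G'^2)+\lambda^2(F^2+F'^2)\pm2P\lambda .
$$

The terms with $G$ cancel in $\mathcal A$. For an incoming population difference $n_{\rm in}$ we find

$$
\mathcal A(\nu)=n_{\rm in}\left[P-q\,{\rm sgn}(\nu)\,M\right],\qquad M=F^2+F'^2 .\tag{25}
$$

For a downward crossing, $\nu$ is replaced by $-\nu$.

The first crossing is downward, with $n_{\rm in}=1$. The second is upward, with $n_{\rm in}=1-2qR$. Each has weight $\Delta_0d\Delta_0/k\propto dx$. The loss tangent seen by the probe is therefore

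$$
\boxed{\;\frac{\tan\delta(\nu)}{\tan\delta_0}=3\int_0^1c^2dc\int_0^1dx\left[P(1-qR)+{\rm sgn}(\nu)\,q^2R\,M\right],\;}\tag{26}
$$

where $M$ is evaluated at Sommerfeld parameter $\mu$ and $\rho=\nu^2/(2ux)$. This holds for $u\to0$ at fixed $\xi$, $\eta$ and $\nu/\sqrt u\ne0$.

Consider a cavity mode at $\omega_0+\nu$ whose linewidth is much smaller than $|\nu|$. It starts to lase when $-\tan\delta(\nu)$ exceeds its other losses. Equation (26) has three consequences for this threshold.

**No gain above the pump.** For $\nu>0$ the integrand is positive. This confirms, with coherence included, the expectation of Ref. [11].

**Gain as a test of inversion.** For negative $\nu$ with $|\nu|\gg\Omega_{R0},\sqrt{v_0}$, one has $M\to1$ and the integrand becomes $1-q(1+R)$. This is the mean population difference just below resonance. Gain at such detunings does demonstrate inversion.

**Enhanced gain near the Rabi sideband.** Take $\eta\to0$ and $\xi\gg1$. The WKB solution of Eq. (23), averaged over its oscillations, gives $M=(\kappa+\kappa^{-1})/2$ with $\kappa=\sqrt{1-\Omega^2/\nu^2}$ for $|\nu|>\Omega$. For $|\nu|<\Omega$ it gives $M=0$. These are Mollow sidebands [18] summed along the sweep.

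Under the weight $3c^2dc\,dx$, the ratio $s=\Omega/\Omega_{R0}=c\sqrt{1-x^2}$ has density $3s\sqrt{1-s^2}$. With $\zeta=|\nu|/\Omega_{R0}$,

$$
\frac{\tan\delta(\nu)}{\tan\delta_0}={\rm sgn}(\nu)\int_0^{\min(1,\zeta)}3s\sqrt{1-s^2}\;\frac{2\zeta^2-s^2}{2\zeta\sqrt{\zeta^2-s^2}}\,ds .\tag{27}
$$

The integral equals $2\zeta^2$ for $\zeta\ll1$, equals $9/8$ at $\zeta=1$, and tends to $1$ for $\zeta\gg1$. The gain is thus suppressed close to the pump. At $\nu=-\Omega_{R0}$ it exceeds $\tan\delta_0$, the largest value that populations alone can provide.

### C. Nonuniform fields

Suppose the bias and the pump have the same spatial profile. The local field strength and the dipole magnitude then enter Eq. (2) in the same way as $c$. The results for $\Phi$ and the integrand of Eq. (26) are unchanged, and only the distribution of $c$ must be replaced. The blue shift at $\eta=0$ and the absence of gain above the pump hold for any such distribution.

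## V. Conclusion

We have obtained the cavity frequency shift due to swept TLSs beyond logarithmic accuracy, for arbitrary Landau-Zener and relaxation parameters. The red shift of Ref. [11] is recovered as the leading term when $\xi\gg u^{1/3}$. At weaker pumping the shift is blue for fast sweeps and red for slow ones, although neither case involves inversion. Inversion is instead identified by probe gain well below the pump frequency. Equation (26) gives this gain and the lasing threshold.

All results are analytical and refer to noninteracting TLSs at zero temperature. We have not determined the shape of the crossover at $\xi\sim u^{1/3}$ or the saturated state above the lasing threshold.

## Appendix: Accuracy of the matching

Let $u\to0$ at fixed $\xi$ and $\eta$, so that $\Omega_0\propto\sqrt u$ and $\gamma\propto u$. Tunneling amplitudes lie between $\sqrt u$ and a fixed upper cutoff. First fix $0<x<1$ and surround each crossing by a window $|\varepsilon|<\varepsilon_c$.

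**Outside the windows.** Equation (3) gives $r=(\Omega n+i\dot r)/(\varepsilon-i\gamma/2)$. Insert this into the equation for $n$ and into Eq. (4), integrate the $\dot r$ terms by parts, and use $|r|\le1$. Then $n$ follows $\dot n=\gamma(1-n)$ up to $O(\sqrt u/\varepsilon_c)$. Replacing ${\rm Re}\,r/\Omega$ by $n/\varepsilon$, with this $n$, changes $\Phi$ by $O(\sqrt u\,|\ln u|/\varepsilon_c)$. The corrections to Eq. (9) are of the same order.

**Inside the windows.** A window lasts a time $O(\varepsilon_c/u)$. Curvature, the variation of $\Omega$ and damping perturb the Landau-Zener equations by $O(\varepsilon_c^2)$. The Bloch vector therefore changes by $O(\varepsilon_c^3/u)$, and $\Phi$ by $O(\varepsilon_c^4/u^{3/2})$. With $\varepsilon_c=u^{2/5}$, both errors are $O(u^{1/10}|\ln u|)$. This is a crude upper bound.

**Interference.** The response is linear in the Bloch vector entering the second window. Its coherent part contributes a smooth amplitude of size $O(\ln u)$ times $e^{\pm i\Theta}$, where

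$$
\Theta=\frac1u\int_{-x}^x(1-E)\,d\Delta,\qquad \frac{d\Theta}{dx}=\frac{2x}{u}\,{\rm artanh}\,x .
$$

One integration by parts in $x$ bounds this term by $O(u\ln^2u)$. For the probe, terms linking the two crossings also carry the phase $2\nu x/u$ and average out in the same way.

**End regions.** For $|z|<x_0^2$ or $\Delta_0<x_0$, take $\varepsilon_c=\Omega_0$ and use only $|r|\le1$ inside the windows. These regions contribute $O(x_0|\ln u|)$. For $z>x_0^2$ there is no crossing and the first estimate applies. The constants in the preceding estimates grow only as powers of $1/x_0$. Choosing $x_0$ as a small power of $u$ makes the total error in Eqs. (12) and (18) vanish as a power of $u$.

**First order in $\xi$.** Here take $x_0=u^{1/4}$, and quote errors relative to $\xi$ and up to logarithms. Outside the strip, the corrections are governed by the ratio of the crossing width $\sqrt{ux}$ to the depth $x^2$. They integrate to $O[(u/x_0^3)^{1/2}]$.

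Inside the strip, choose $\Delta_1$ with $x_0\ll\Delta_1\ll u^{1/5}$. For $|\Delta|<\Delta_1$, the parabolic model has a phase error $O(\Delta_1^5/u)$ and a damping error $O(\eta\Delta_1)$. The tails $|\Delta|>\Delta_1$ contribute $O(x_0/\Delta_1)$, and the counter-rotating term contributes $O(x_0)$. All these errors vanish as $u\to0$.
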